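\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\leqexc}{\leq_{\operatorname{exc}}}
\newcommand{\Nb}{\overline{N}}
\allowdisplaybreaks

\begin{document}
\title{Nevanlinna pairs in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Second Main Theorem, truncated at level one, for holomorphic maps from arbitrary parabolic Riemann surfaces to any surface of log general type. Consequently such a surface is a Nevanlinna pair, in the sense of He and Ru, exactly when it is Brody hyperbolic. He and Ru conjectured that Nevanlinna pairs are Kobayashi hyperbolic. We show that this fails in every dimension $n\ge 2$, determine the surfaces of log general type for which it holds, and deduce that it holds for the affine ones. We use the recent degeneracy theorem of Guo, Hou and Xie.
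\end{abstract}
\maketitle

\section{Introduction}

Picard's theorem says that a nonconstant meromorphic function omits at most two values. Nevanlinna's Second Main Theorem says how often the values are taken, and it remains true on other Riemann surfaces once their Euler characteristic is counted. He and Ru \cite{HR} proposed to use such an inequality as a definition of hyperbolicity.

As in \cite{HR}, a {\it parabolic Riemann surface} is an open Riemann surface $Y$ with a proper continuous function $\sigma:Y\to[0,\infty)$ such that $\log\sigma$ is harmonic apart from finitely many logarithmic poles. Put $B(r)=\{\sigma<r\}$, $S(r)=\{\sigma=r\}$, $d\mu_r=d^c\log\sigma|_{S(r)}$ and $\varsigma=\int_{S(r)}d\mu_r$. For a holomorphic map $f:Y\to X$, a form $\omega$ and a divisor $D$ on $X$, put
\begin{gather*}
T_{f,\omega}(r)=\int_1^r\frac{dt}{t}\int_{B(t)}f^*\omega,\qquad
\mathfrak X_\sigma(r)=\int_1^r\chi(B(t))\frac{dt}{t},\\
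\Nb_f(r,D)=\int_1^r\#\big(B(t)\cap f^{-1}D\big)\frac{dt}{t}.
\end{gather*}
We write $\leqexc$ for an inequality valid outside a set of $r\ge1$ of finite Lebesgue measure. A projective pair $(X,D)$ is a {\it Nevanlinna pair} if, for some positive $(1,1)$-form $\eta$, all $\delta>0$ and all $f:Y\to X$ with $f(Y)\not\subset D$,
\begin{equation}\label{NP}
T_{f,\eta}(r)\leqexc \Nb_f(r,D)-\mathfrak X_\sigma(r)+(\delta+2\varsigma)\log r+\mathfrak E_\sigma(r)+O(1).
\end{equation}
Here $\mathfrak E_\sigma(r)=\int_{S(r)}\log^-|d\sigma(\xi)|^2d\mu_r\ge0$, where $\xi$ is a holomorphic vector field on $Y$ without zeros.

He and Ru showed that Nevanlinna pairs are Brody hyperbolic and algebraically hyperbolic. Following Brotbek and Brunebarbe \cite{BB}, they showed that hyperbolic imbedding implies (\ref{NP}). For hyperplane arrangements they proved that Brody hyperbolicity already implies (\ref{NP}). They also conjectured that $X\setminus D$ is Kobayashi hyperbolic for every Nevanlinna pair.

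We treat all surfaces of log general type. Let $X$ be a projective manifold and $D$ a simple normal crossing divisor, possibly empty. Call an irreducible curve $\Gamma\not\subset D$ {\it special} if its normalization, with the points over $D$ removed, is not hyperbolic. Let $\operatorname{Sp}(X,D)$ be the union of the special curves. We need the following class of entire curves, denoted by $\mathcal G$ in \cite{GHX}.

\begin{definition}
A {\it limit curve} of $(X,D)$ is a nonconstant holomorphic map $h:\C\to X$, with $h(\C)\not\subset D$, for which there are holomorphic maps $h_k:\Delta(r_k)\to X\setminus D$, $r_k\to\infty$, that have bounded areas on each compact set and converge to $h$ locally uniformly outside a closed discrete set.
\end{definition}

A limit curve may meet $D$. Guo, Hou and Xie recently proved the logarithmic Green--Griffiths--Lang conjecture for surfaces, in the following form.

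\begin{theorem}[\cite{GHX}, Theorem 1.2, \S21, Corollaries 22.1 and 22.2]\label{ghx}
Let $\dim X=2$ and let $K_X+D$ be big.
\begin{enumerate}[(a)]
\item There are finitely many special curves, and every entire curve in $X\setminus D$ lies in one of them.
\item All limit curves lie in one divisor.
\item A holomorphic map $\Delta^*\to X\setminus D$ whose image is not contained in $\operatorname{Sp}(X,D)$ extends to $\Delta\to X$. A holomorphic map from a smooth connected quasi-projective variety to $X\setminus D$ with the same condition on its image is algebraic.
\end{enumerate}
\end{theorem}

They deduce a Second Main Theorem for $Y=\C$ (\cite{GHX}, Theorem 1.3). A sharp version for entire curves is the subject of \cite{Sharp}. Our main result allows every parabolic $Y$, including those of infinite genus.

\begin{theorem}[See Section 4]\label{main}
Let $X$ be a smooth projective surface with a K\"ahler form $\omega$, and let $D$ be a simple normal crossing divisor with $K_X+D$ big. There is a constant $C>0$ such that, for every parabolic Riemann surface $Y$ and every nonconstant holomorphic map $f:Y\to X$ with $f(Y)\not\subset D\cup\operatorname{Sp}(X,D)$,
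$$T_{f,\omega}(r)\leqexc C\big(\Nb_f(r,D)-\mathfrak X_\sigma(r)\big).$$
\end{theorem}

The last three terms of (\ref{NP}) are thus unnecessary. For a finite ramified covering $\pi:Y\to\C$ and $\sigma=|\pi|$, the Riemann--Hurwitz formula gives
$$T_{f,\omega}(r)\leqexc C\big(\Nb_f(r,D)+N_{\operatorname{Ram}\pi}(r)\big),$$
with $C$ independent of the degree of $\pi$. The equivalence found in \cite{HR} for hyperplanes now extends as follows.

\begin{theorem}[See Section 5]\label{equiv}
For $(X,D)$ as in Theorem \ref{main}, the following statements are equivalent.
\begin{enumerate}[(a)]
\item $(X,D)$ is a Nevanlinna pair.
\item $X\setminus D$ is Brody hyperbolic.
\item $X\setminus D$ is Picard hyperbolic.
\item $X\setminus D$ is Borel hyperbolic.
\item $(X,D)$ is algebraically hyperbolic.
\item There is no special curve.
\end{enumerate}
\end{theorem}

The new assertion is that the other conditions imply (a). Kobayashi hyperbolicity cannot be added to the list. It has a criterion of its own.

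\begin{theorem}[See Section 6]\label{kob}
For $(X,D)$ as in Theorem \ref{main}, $X\setminus D$ is Kobayashi hyperbolic if and only if $(X,D)$ has no limit curve. If moreover $X\setminus D$ is affine, then it is Kobayashi hyperbolic if and only if $(X,D)$ is a Nevanlinna pair.
\end{theorem}

\begin{theorem}[See Section 6]\label{counter}
In every dimension $n\ge2$ there is a Nevanlinna pair $(X,D)$, with $X$ smooth and $D$ a simple normal crossing divisor, such that $X\setminus D$ is not Kobayashi hyperbolic.
\end{theorem}

The surface behind Theorem \ref{counter} is Green's classical example (see \cite{Green} and \cite{Kob}, Chapter 3). We show that it gives a Nevanlinna pair.

As in \cite{GHX}, \S21, we estimate the area separately near an exceptional divisor and away from it, keeping the coefficient one in front of the counting function near the divisor. Away from it we use a form of Duval's localization theorem \cite{Duval}, which we prove with a lemma of Benjamini and Schramm \cite{BS}. We transfer it from the disk to $Y$ by averaging over a hyperbolic metric, whose area is estimated as in \cite{BB} and \cite{HR}. Near the divisor we construct a negatively curved Finsler metric. Metrics that degenerate along a divisor were used for a similar purpose by Chen \cite{Chen}.

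\medskip
\noindent{\bf Remark.} We have not obtained Theorem \ref{main} in dimension greater than two, and the constant $C$ is not effective. Theorems \ref{main} and \ref{equiv} depend on the preprint \cite{GHX}, which in turn uses work of OpenAI on Vojta's conjecture. Theorems \ref{kob} and \ref{counter} do not depend on \cite{GHX}.

\section{The hyperbolic metric of a parabolic disk}

We use $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $\Delta(r)=\{|z|<r\}$ and $\Delta=\Delta(1)$. Constants $c,C>0$ may change from line to line, and are independent of $f$ and $Y$. Constants implied by $O(\cdot)$ in Section 4 may depend on both.

For a nonnegative, locally integrable $(1,1)$-form $\eta$ on $Y$, put
$$T_\eta(r)=\int_1^r\frac{dt}{t}\int_{B(t)}\eta=\int_Y\log^+\frac{r}{\max(\sigma,1)}\ \eta .$$
The form $\theta=2\partial\log\sigma$ is meromorphic, with simple poles at the zeros of $\sigma$. Let $k_\sigma$ be the number of these poles, and let $N_\theta(r)$ be the integrated counting function of the zeros of $\theta$. By the Poincar\'e--Hopf theorem (see the proof of Lemma 2.10 in \cite{HR}),
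\begin{equation}\label{euler}
N_\theta(r)=k_\sigma\log r-\mathfrak X_\sigma(r).
\end{equation}
If $h$ is locally a difference of subharmonic functions, the Green--Jensen formula \cite{PS} reads
\begin{equation}\label{jensen}
\int_1^r\frac{dt}{t}\int_{B(t)}dd^c[h]=\int_{S(r)}h\,d\mu_r-\int_{S(1)}h\,d\mu_1 .
\end{equation}
We always assume that $S(1)$ avoids the zeros of $\theta$ and the discrete set of singularities of the function $h$ in use. This is achieved by multiplying $\sigma$ by a constant, which does not affect our theorems.

Put $|\theta|^2=\frac{\sqrt{-1}}{2\pi}\theta\wedge\bar\theta=4\,d\log\sigma\wedge d^c\log\sigma$. If $\eta=e^h|\theta|^2$, then $t(s)=T_\eta(e^s)$ is convex, $t'$ is absolutely continuous, and $t''(\log r)=4\int_{S(r)}e^hd\mu_r$. Hence, for almost every $r$,
\begin{equation}\label{concave}
\int_{S(r)}\log\frac{\eta}{|\theta|^2}\,d\mu_r\le\varsigma\log\frac{t''(\log r)}{4\varsigma}.
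\end{equation}

We normalize hyperbolic area forms so that the form of $\Delta$ is $2(1-|z|^2)^{-2}dd^c|z|^2$.

\begin{lemma}\label{hyp}
Let $\Sigma\subset B(R)$ be a finite set, with integrated counting function $N_\Sigma$. Let $\rho$ be the hyperbolic area form of $B(R)\setminus(\Sigma\cup\sigma^{-1}(0))$. Then, for $1\le r<R$,
$$T_\rho(r)\le N_\Sigma(R)+N_\theta(R)+2\varsigma\log\frac{\pi\log R}{\log(R/r)}.$$
\end{lemma}

\begin{proof}
Let $h=\log(\rho/|\theta|^2)$. Each cusp contributes the mass $-1$ to $dd^c[h]$, and each pole of $\theta$ contributes $+1$. So on $B(R)$,
$$dd^c[h]\ge\rho-[\Sigma]-[\text{zeros of }\theta].$$
The function $G=\log(R/\sigma)$ is positive and harmonic on the punctured surface. Harnack's inequality on the universal cover gives $|\theta|^2\le2G^2\rho$. Thus $h\ge-\log(2\log^2R)$ on $S(1)$. Put
$$y(s)=\varsigma^{-1}\big(T_\rho(e^s)-N_\Sigma(R)-N_\theta(R)\big)-\log(2\log^2R).$$
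By (\ref{jensen}) and (\ref{concave}), $y''\ge e^y$ almost everywhere on $(0,\log R)$. Let $y_0=y(\log r)$. Since $y'\ge0$, we get $(y')^2\ge2(e^y-e^{y_0})$ for $s\ge\log r$. Therefore
$$\log\frac Rr\le\int_{y_0}^\infty\frac{dy}{\sqrt{2(e^y-e^{y_0})}}=\frac{\pi}{\sqrt2}\,e^{-y_0/2}.$$
This is the stated inequality.
\end{proof}

\section{The area away from the limit curves}

In this section $X$ has any dimension, and $K\subset X\setminus D$ is a compact set that meets no limit curve. We write $\omega_K=\mathbf 1_K\,\omega$.

\subsection{The disk case}
Let $P\subset\C$ be finite. For $w\in P$, let $\varrho_w$ be the distance from $w$ to $P\setminus\{w\}$. The point $w$ is {\it $(\delta,s)$-supported} if, for every $p\in\C$, at least $s$ points $z\in P$ satisfy $|z-w|\le\varrho_w/\delta$ and $|z-p|>\delta\varrho_w$.

\begin{lemma}[\cite{BS}, Lemma 2.3]\label{magic}
For $0<\delta<1$ there is a constant $c(\delta)$ such that, for every finite $P\subset\C$ and every $s\ge2$, at most $c(\delta)\#P/s$ points of $P$ are $(\delta,s)$-supported.
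\end{lemma}

\begin{proposition}[Compare with \cite{Duval}]\label{local}
For every $\epsilon>0$ there is $C>0$ such that every holomorphic map $g:\Delta\to X\setminus D$ satisfies
$$\int_{\Delta(1/4)}g^*\omega_K\le\epsilon\int_{\Delta(1/2)}g^*\omega+C.$$
\end{proposition}

\begin{proof}
We may assume that $X\subset\PP^N$ and that $\omega$ is the Fubini--Study form. If the statement fails, there are maps $g_k$ with
$$A_k:=\int_{\Delta(1/2)}g_k^*\omega\to\infty,\qquad \int_{\Delta(1/4)}g_k^*\omega_K\ge\epsilon A_k.$$
We construct a limit curve that meets $K$. We omit the index $k$ where possible, and all constants are independent of it.

{\it Step 1: most of the area lies where the derivative is not small.}
Fix $2N+1$ hyperplanes in general position. By Crofton's formula and Sard's theorem, some unitary translate of this system is met by $g|_{\Delta(1/2)}$ transversally, in at most $CA$ points. Let $P_0$ consist of these points and $\pm1$. Let $d(z)$ be the distance from $z$ to $P_0$, and let $\lambda|dz|$ be the hyperbolic metric of $\C\setminus P_0$. Its total area is at most $CA$.

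This metric dominates that of $\C\setminus\{\pm1\}$. So hyperbolic disks of a fixed radius, centered in $\Delta(1/4)$, lie in $\Delta(1/2)$. The complement of the hyperplanes is hyperbolically imbedded in $\PP^N$ \cite{Green}. Hence
\begin{equation}\label{der}
\|g'\|\le C\lambda\ \text{ on }\Delta(1/4),\qquad
\|g'(z)\|\le \frac{C}{\min(d(z),\,1/2-|z|)}\ \text{ on }\Delta(1/2).
\end{equation}
In particular $\|g'\|\le C/d$ on $\Delta(1/4)$.

For small $\delta$, the set where the injectivity radius of $\lambda$ is less than $\delta$ consists of at most $CA$ cusps and collars, each of area at most $C\delta$ (\cite{Buser}, Chapter 4). Outside this set, Koebe's one-quarter theorem gives $\lambda d\ge c_\delta>0$. Therefore
$$\int_{\Delta(1/4)\cap\{\|g'\|d<\eta\}}g^*\omega\le C(\delta+\eta^2c_\delta^{-2})A.$$
Choose $\delta$, and then $\eta$, so that this is at most $\epsilon A/2$. Then the set
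$$Z=\{z\in\Delta(1/4): g(z)\in K,\ \|g'(z)\|d(z)\ge\eta\}$$
satisfies $\int_Zg^*\omega\ge\epsilon A/2$.

{\it Step 2: the choice of a center.}
For $w\in Z$, the part of $Z$ in $\{|z-w|<d(w)/2\}$ has $g^*\omega$-area at most $C$. So we can choose successively $z_1,\dots,z_m\in Z$, with $m=\lceil cA\rceil$, such that $|z_j-z_i|\ge d(z_i)/2$ for $i<j$. Then also $d(z_j)\le3|z_j-z_i|$. In the set $P=P_0\cup\{z_1,\dots,z_m\}$ we therefore have
$$d(z_j)/3\le\varrho_{z_j}\le d(z_j).$$
The disks $\{|z-z_j|<\varrho_{z_j}/2\}$ are disjoint and lie in $\Delta$. So all but $m/4$ of the $z_j$ have $\varrho_{z_j}\le CA^{-1/2}$. Since $\#P\le Cm$, we can fix numbers $s_l\ge 2$, independent of $k$, such that
$$\#P\sum_{l\ge2}c(1/l)/s_l\le m/4.$$
By Lemma \ref{magic}, one of the $z_j$, say $w$, has $\varrho_w\le CA^{-1/2}$ and is not $(1/l,s_l)$-supported for any $l\ge2$.

{\it Step 3: passage to the limit.}
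Put $h_k(\zeta)=g_k(w+\varrho_w\zeta)$ for $|\zeta|<1/(4\varrho_w)$, and let $P^k=(P-w)/\varrho_w$. The domains exhaust $\C$, and
$$h_k(0)\in K,\qquad\|h_k'(0)\|\ge\eta/3,\qquad P^k\cap\Delta=\{0\}.$$
Pass to a subsequence along which the hyperplanes converge, and along which the number of points of $P^k$ in each open disk with rational center and radius has a finite or infinite limit. Call $p\in\C$ {\it heavy} if this limit is infinite for every such disk containing $p$. If there were two heavy points, then for a suitable $l$ the point $w$ would be $(1/l,s_l)$-supported for all large $k$. So the set $\Omega$ of points that are not heavy is $\C$ or $\C\setminus\{p\}$. It contains $\Delta$.

The sets $P^k$ have locally bounded cardinality in $\Omega$. After passing to a further subsequence, they accumulate only on a closed discrete subset of $\Omega$. By (\ref{der}) we may assume that $h_k$ converges to a holomorphic map $h$, locally uniformly off this subset and also near $0$. Then $h(0)\in K$ and $h'(0)\ne0$.

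One of the limit hyperplanes does not contain the image of $h$. Let $L_k$ be linear forms of norm one defining the corresponding hyperplanes. Around any point of $\Omega$, take a small disk $V$ whose boundary avoids the discrete subset and the preimage under $h$ of this limit hyperplane. By the Poincar\'e--Lelong formula,
$$\int_Vh_k^*\omega=\#\{\zeta\in V:L_k(h_k(\zeta))=0\}+\int_{\partial V}d^c\log\frac{\|h_k\|^2}{|L_k(h_k)|^2}.$$
Both terms are bounded. Thus the areas are locally bounded on $\Omega$, and $h$ extends holomorphically to $\Omega$.

If $\Omega=\C$, then $h$ is a limit curve. Otherwise $h(p+e^\zeta)$ is one. In either case it meets $K$, a contradiction.
\end{proof}

\subsection{The parabolic case}

\begin{proposition}\label{global}
For every $\epsilon>0$ there is $C>0$ with the following property. Let $1\le r<R$, and let $f$ be a holomorphic map from a neighborhood of $\overline{B(R)}$ to $X$, with $f^{-1}D$ discrete. Then
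$$T_{f,\omega_K}(r)\le\epsilon\,T_{f,\omega}(R)+C\Big(\Nb_f(R,D)+N_\theta(R)+\varsigma\log\frac{e\log R}{\log(R/r)}\Big).$$
\end{proposition}

\begin{proof}
Let $S=B(R)\setminus(f^{-1}D\cup\sigma^{-1}(0))$, with hyperbolic area form $\rho$. For $x\in S$, let $\pi_x:(\Delta,0)\to(S,x)$ be a universal covering of the component of $x$. For a measure $\nu$ on $S$, put $\nu_a(x)=(\pi_x^*\nu)(\Delta(a))$. The hyperbolic distance is symmetric, so unfolding gives
\begin{equation}\label{unfold}
\int_S\nu_a\,d\nu'=\int_S\nu'_a\,d\nu
\end{equation}
for any two positive measures $\nu,\nu'$.

Let $\tau=\log(R/r)$, $G=\log(R/\sigma)$ and $G_0=\min(G,\log R)$. Take
$$\nu'=G_0\mathbf 1_{\{G\ge\tau/3\}}\,\rho.$$
By Harnack's inequality, $G\circ\pi_y$ lies between $G(y)/3$ and $3G(y)$ on $\Delta(1/2)$. The same then holds for $G_0$. Hence
$$\nu'_{1/4}\ge cG_0\ \text{ on }B(r)\cap S,\qquad\nu'_{1/2}\le CG_0\ \text{ on }S,$$
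with absolute constants. Apply Proposition \ref{local} to $f\circ\pi_x$, integrate against $\nu'$, and use (\ref{unfold}). After adjusting $\epsilon$ we obtain
$$T_{f,\omega_K}(r)\le\epsilon\,T_{f,\omega}(R)+C\nu'(S).$$
Finally, $G_0\le2(G_0-\tau/6)$ where $G\ge\tau/3$. So $\nu'(S)\le2T_\rho(Re^{-\tau/6})$, and Lemma \ref{hyp} finishes the proof.
\end{proof}

\section{The surface case}

Now let $\dim X=2$, and let $K_X+D$ be big.

\subsection{A negatively curved metric near a divisor}
Let $E=\sum E_i$ be any simple normal crossing divisor containing $D$. Choose defining sections $s_i$ and smooth metrics, with curvature forms $\gamma_i$. Put
$$\ell_i=\log|s_i|^{-2},\qquad \ell=\max_i\ell_i,\qquad q=-\sum_i\log\ell_i.$$
Scale the metrics so that all the $\ell_i$ are large. Then, on $X\setminus E$,
$$\omega_P:=2\omega+dd^cq\ \ge\ \omega+\sum_i\ell_i^{-2}\,d\ell_i\wedge d^c\ell_i .$$
If $f$ is a holomorphic curve not contained in $E$, then $f^*\omega_P$ is locally integrable and $dd^c[q\circ f]$ has no atoms. Fix a smooth Hermitian norm $|\cdot|$ on $T_X(-\log E)$. The norm $\|\cdot\|_P$ of $\omega_P$ satisfies
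\begin{equation}\label{poinc}
|v|\le C\ell\,\|v\|_P.
\end{equation}
We normalize it by $f^*\omega_P=\|f'\|_P^2\,dd^c|z|^2$. The symbol $[f^{-1}D]$ denotes the reduced divisor.

\begin{proposition}\label{metric}
There are a compact set $K\subset X\setminus E$, constants $c,C>0$, and a continuous function $\psi$ on the nonzero tangent vectors of $X\setminus E$, with the following properties. First,
$$\psi(av)=\psi(v)+\log|a|^2,\qquad e^{\psi(v)}\le\|v\|_P^2.$$
Second, for every nonconstant holomorphic map $f:\Delta\to X$ with $f(\Delta)\not\subset E$,
$$dd^c[\psi(f')]\ge c\,f^*\omega_P-Cf^*\omega_K-[f^{-1}D].$$
\end{proposition}

\begin{proof}
If $E$ is empty, take $K=X$ and $e^\psi=\|\cdot\|_P^2$. Assume now that $E$ is not empty.

{\it Step 1: the use of bigness.}
Write $K_X+D\sim_{\mathbb Q}A+F_1+F_2$. Here $A$ is ample, $F_1$ and $F_2$ are effective, $F_1$ is supported on $E$, and $F_2$ has no component in $E$.

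Let $\Gamma=\{s=0\}$ be a component of $F_2$. Choose a smooth metric on $\mathcal O(\Gamma)$ whose curvature $\gamma_\Gamma$ vanishes near the finite set $\Gamma\cap E$. Let $m$ be a smooth convex function on $\mathbb R$, constant near $-\infty$, with $m(t)=t$ for $t\ge t_0$. The smooth form $\gamma_\Gamma+dd^cm(\log|s|^2)$ is zero where $\log|s|^2>t_0$, and is semipositive where the metric is flat. For $t_0$ very negative, it is therefore semipositive near $E$.

It follows that $A+F_2$ has a smooth curvature form $\gamma$ with $\gamma\ge2c_0\,\omega$ near $E$, for some $c_0>0$. Write $E-D+F_1=\sum a_iE_i$. Then $a_i\ge0$, and $a_i\ge1$ if $E_i\not\subset D$. The form
$$\Theta=\gamma+\sum a_i\gamma_i$$
represents $c_1(K_X+E)$. Give $\bigwedge^2T_X(-\log E)$ a smooth norm with curvature $-\Theta$.

{\it Step 2: gluing.}
Cover each $E_i$ by finitely many open sets $V_\alpha$, and write $i=i(\alpha)$. Each $V_\alpha$ is taken relatively compact in a chart $(x,y)$ in which $E_i=\{x=0\}$ and $E\subset\{xy=0\}$. The field $e_\alpha=x\,\partial/\partial x$ is a nowhere vanishing section of $T_X(-\log E)$. Its restriction to $E_i$ does not depend on the chart. So, for $i(\alpha)=i(\alpha')=i$,
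\begin{equation}\label{eul}
|e_\alpha-e_{\alpha'}|\le C|s_i|\ \text{ on }V_\alpha\cap V_{\alpha'},\qquad\|e_\alpha\|_\omega\le C|s_i|\ \text{ on }V_\alpha.
\end{equation}
Choose smooth functions $0\le\chi_\alpha\le1$ with compact support in $V_\alpha$, such that the sets $\{\chi_\alpha=1\}$ with $i(\alpha)=i$ cover a neighborhood of $E_i$. For $0<\beta<1$ and $M>0$, define
\begin{align*}
\phi_0(v)&=\log|v|^2+\beta\sum_j\log|s_j|^2+M,\\
\phi_\alpha(v)&=\log|v\wedge e_\alpha|^2+\beta\sum_{j\ne i(\alpha)}\log|s_j|^2+\beta\chi_\alpha\qquad\text{over }V_\alpha .
\end{align*}
Let $\phi(v)$ be the maximum of those functions that are defined at $v$.

Suppose that $\phi_\alpha(v)\ge\phi_0(v)$, and put $i=i(\alpha)$. Then
$$|v\wedge e_\alpha|^2\ge e^{M-1}|s_i|^{2\beta}|v|^2.$$
In particular $|s_i|^{2\beta}\le Ce^{-M}$. So, if $M$ is large in terms of $\beta$, there is an $\alpha'$ with $i(\alpha')=i$ and $\chi_{\alpha'}=1$ at the base point of $v$. By (\ref{eul}),
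$$|v\wedge e_{\alpha'}|\ge(1-Ce^{-M/2})\,|v\wedge e_\alpha|.$$
If $\chi_\alpha=0$ at this point, we get
$$\phi_{\alpha'}(v)-\phi_\alpha(v)\ge\beta+2\log(1-Ce^{-M/2})>0$$
for large $M$. Fix such an $M=M(\beta)$. Then $\phi_\alpha$ attains the maximum only over the support of $\chi_\alpha$. Hence $\phi$ is locally the maximum of a fixed finite subfamily that includes $\phi_0$. In particular it is continuous.

{\it Step 3: the curvature of $\phi$.}
Outside $f^{-1}E$ we have
$$dd^c[\phi_0(f')]\ge-C_1f^*\omega,\qquad dd^c[\phi_\alpha(f')]\ge f^*(\Theta-C_1\beta\omega),$$
where functions identically equal to $-\infty$ are discarded. The constants $C_1,C_2,C_3$ are independent of $\beta$ and $M$. Let $Z$ be the closed set where $\phi(f')=\phi_0(f')$. A common smooth lower bound for $dd^c$ is preserved by taking maxima. Using this both on the whole domain and on the complement of $Z$, we get
$$dd^c[\phi(f')]\ge f^*(\Theta-C_1\beta\omega)-C_2\mathbf 1_Z\,f^*\omega .$$

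Let $v$ be a vector near $E$ with $\phi(v)=\phi_0(v)$. Choose $i$ with $\ell_i=\ell$, and a set $V_\alpha$ with $i(\alpha)=i$ that contains the base point. Then $|v\wedge e_\alpha|\le e^{M/2}|s_i|^\beta|v|$. Decompose $v$ along $e_\alpha$ and its orthogonal complement. By (\ref{eul}) and (\ref{poinc}),
$$\|v\|_\omega\le Ce^{M/2}|s_i|^\beta|v|\le Ce^{M/2}\,\ell e^{-\beta\ell/2}\,\|v\|_P .$$
The coefficient tends to zero at $E$. So $C_2\|v\|_\omega^2\le\beta\|v\|_P^2$ for all such $v$ based outside some compact set $K\subset X\setminus E$.

At a point $z_0\in f^{-1}E$ the product $|z-z_0|\,|f'(z)|$ is bounded, whatever the order of contact. So $\phi(f')+\log|z-z_0|^2$ is bounded above, and extends across $z_0$ as a quasi-subharmonic function. On all of $\Delta$ we thus have
$$dd^c[\phi(f')]\ge f^*\Theta-(C_1+1)\beta f^*\omega_P-C_2f^*\omega_K-[f^{-1}E].$$

{\it Step 4: conclusion.}
Put
$$\psi=\phi+\sum_i(a_i+\beta)\log|s_i|^2+c_0q-M'.$$
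By (\ref{poinc}), $e^\psi\le\|\cdot\|_P^2$ if $M'$ is large. The conditions on the $a_i$ give
$$\sum a_if^*E_i-[f^{-1}E]\ge-[f^{-1}D].$$
Also $\gamma+c_0\,dd^cq\ge c_0\,\omega_P$ near $E$. After enlarging $K$, we obtain
$$dd^c[\psi(f')]\ge(c_0-C_3\beta)f^*\omega_P-Cf^*\omega_K-[f^{-1}D].$$
It suffices to have chosen $\beta<c_0/C_3$.
\end{proof}

\subsection{The Second Main Theorem}

We write $Q(r)=\Nb_f(r,D)+N_\theta(r)$.

\begin{proposition}\label{two}
Suppose that $E$ contains every limit curve. Let $f:Y\to X$ be nonconstant with $f(Y)\not\subset E$, and put $T=T_{f,\omega_P}$. Then, for $e\le r<R$,
\begin{equation}\label{master}
T(r)\le\frac12T(R)+C\,Q(R)+O\Big(\log\frac{(T(R)+2)\log R}{\log(R/r)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $K$ and $\psi$ from Proposition \ref{metric}. The function
$$h=\psi(f')-\log|\theta/dz|^2$$
does not depend on the local coordinate $z$, and $h\le\log(f^*\omega_P/|\theta|^2)$. Let $t(s)=T(e^s)$. By Proposition \ref{metric}, (\ref{jensen}) and (\ref{concave}), almost every $r_1$ satisfies
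$$c\,T(r_1)\le C\,T_{f,\omega_K}(r_1)+Q(r_1)+\varsigma\log t''(\log r_1)+O(1).$$
Let $\tau=\log(R/r)$. By convexity,
$$\int_{\log r}^{\log r+\tau/2}t''\,ds\le t'(\log r+\tau/2)\le2T(R)/\tau .$$
So we can choose $r_1\in(r,\sqrt{rR})$ with
\begin{equation}\label{choice}
t''(\log r_1)\le4T(R)/\tau^2.
\end{equation}
No limit curve meets $K$, and $\omega\le\omega_P$. Proposition \ref{global}, applied to the radii $r_1,R$ with a small $\epsilon$, now gives (\ref{master}).
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
By Theorem \ref{ghx}(b), some reduced divisor $E\supset D$ contains all limit curves. This is the only use of \cite{GHX} in the proof.

We may assume that $E$ has simple normal crossings. Indeed, let $\pi:X'\to X$ be an embedded resolution of $E$, and let $D'$ be the reduced preimage of $D$. Then $K_{X'}+D'-\pi^*(K_X+D)$ is effective, so $K_{X'}+D'$ is big. A limit curve of $(X',D')$ not contained in $\pi^{-1}E$ would project to a limit curve not contained in $E$. Finally $f$ lifts to $X'$, with the same truncated counting function.

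If $f(Y)\not\subset E$, then (\ref{master}) holds for $T=T_{f,\omega_P}\ge T_{f,\omega}$. Otherwise $f(Y)$ lies in one of the finitely many components of $E$ that are neither special nor contained in $D$. The hyperbolic metric of the punctured normalization of such a component dominates $c\,\omega$. So the Schwarz lemma gives $f^*\omega\le C\rho$, where $\rho$ is as in Lemma \ref{hyp} with $\Sigma=B(R)\cap f^{-1}D$. That lemma then gives (\ref{master}) for $T=T_{f,\omega}$.

The function $\Phi=2+T+Q$ is convex in $\log r$, so there are two cases.

{\it Case 1: $\Phi(r)/\log r\to\infty$.}
Take $R=r+\Phi(r)^{-2}$. By Borel's growth lemma, $\Phi(R)\leqexc\Phi(r)+1$. For these $r$, the error term in (\ref{master}) is $O(\log\Phi(r)+\log r)=o(\Phi(r))$. Hence $T(r)\leqexc CQ(r)$. This forces $Q(r)/\log r\to\infty$. By (\ref{euler}), $Q(r)\le2(\Nb_f(r,D)-\mathfrak X_\sigma(r))$ for large $r$, which proves the theorem in this case.

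{\it Case 2: $\Phi(r)=O(\log r)$.}
The total area $a=\lim T(r)/\log r$ is finite, the set $f^{-1}D$ is finite, and $\theta$ has finitely many zeros. The ends of $Y$ are then punctured disks. So $Y$ is a compact Riemann surface with finitely many points removed.

Let $b=-\chi(Y\setminus f^{-1}D)$. If $b\le0$, then $Y\setminus f^{-1}D$ is $\C$ or $\C^*$, and $f$ gives an entire curve in $X\setminus D$. This is a limit curve, so it lies in a component of $E$, which must be special. That is excluded, so $b\ge1$.

Since $Y$ is a punctured compact surface, it has a parabolic exhaustion with a single zero. Apply (\ref{master}) to this exhaustion with $R=er$, divide by $\log r$, and let $r\to\infty$. Using (\ref{euler}), we get $a\le a/2+C(b+1)$. Thus $a\le4Cb$. For the original exhaustion we have
$$T(r)\le a\log r,\qquad\Nb_f(r,D)-\mathfrak X_\sigma(r)=b\log r+O(1).$$
The theorem follows. \qed

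\section{Nevanlinna pairs and algebraic hyperbolicity}

\noindent{\it Proof of Theorem \ref{equiv}.}
Assume (f). For nonconstant $f$, Theorem \ref{main} gives (\ref{NP}) with $\eta=\omega/C$. For constant $f$, (\ref{NP}) holds because, by Lemma 2.10 of \cite{HR},
$$-\mathfrak X_\sigma(r)+2\varsigma\log r+\mathfrak E_\sigma(r)=\int_{S(r)}\log^+|d\sigma(\xi)|^2d\mu_r+O(1).$$
So (f) implies (a). By \cite{HR} (Section 1 and Theorem 5.1), (a) implies (b) and (e). By Theorem \ref{ghx}(c), (f) implies (c) and (d).

Conversely, suppose that there is a special curve. Its punctured normalization is $\PP^1$, $\C$, $\C^*$ or an elliptic curve. Each of these receives a transcendental map from $\C$, so (b), (c) and (d) fail. Each also has finite self-maps of arbitrarily large degree. These give maps of unbounded degree from a fixed compact curve, with a fixed number of points over $D$. So (e) fails. \qed

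\section{Nevanlinna pairs and Kobayashi hyperbolicity}

\subsection{The criterion}
We use the mean value inequality (\cite{MS}, Lemma 4.3.1). There is $\epsilon_0>0$ such that a holomorphic map $g$ from $\{|z-a|<\varrho\}$ to $X$, of area $A\le\epsilon_0$, satisfies
\begin{equation}\label{mean}
\|g'(a)\|_\omega^2\le CA/\varrho^2 .
\end{equation}

\noindent{\it Proof of Theorem \ref{kob}.}
Let $U=X\setminus D$. Suppose that $h=\lim h_k$ is a limit curve. Choose points $a,b$ of convergence such that $h(a)$ and $h(b)$ are distinct points of $U$. Then $d_U(h_k(a),h_k(b))\to0$, so $d_U(h(a),h(b))=0$. Thus $U$ is not Kobayashi hyperbolic.

Suppose now that there is no limit curve. Apply Proposition \ref{metric} with $E=D$. Fix a compact set $K_0\subset U$, on which the constants may now depend. It suffices to bound $\|g'(0)\|_\omega$ for all holomorphic $g:\Delta\to U$ with $g(0)\in K_0$ and $\|g'(0)\|_\omega\ge1$. For such $g$ we have $\psi(g'(0))\ge-C$. Put
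$$T(r)=\int_\Delta\log^+\frac r{|z|}\ g^*\omega_P,\qquad T_K(r)=\int_\Delta\log^+\frac r{|z|}\ g^*\omega_K .$$
Let $1/2\le r<R\le3/4$ and $\tau=\log(R/r)$. Choose $r_1\in(r,\sqrt{rR})$ as in (\ref{choice}). Proposition \ref{metric}, Jensen's formula centered at $0$ and (\ref{concave}) give
\begin{equation}\label{disk}
c\,T(r)\le C\,T_K(r_1)+\frac12\log\frac{T(R)}{\tau^2}+C.
\end{equation}

By (\ref{mean}) we may assume that $\int_{\Delta(r_0)}g^*\omega=\epsilon_0$ for some $r_0<1/8$. Then
$$\int_0^{r_0}\frac{dt}t\int_{\Delta(t)}g^*\omega\le C,\qquad\epsilon_0\log\frac R{r_0}\le T(R),$$
where the first inequality follows from (\ref{mean}) on $\Delta(r_0/2)$. Proposition \ref{global}, with $\sigma=|z|/r_0$, therefore gives
$$T_K(r_1)\le\epsilon\,T(R)+C\log\frac{T(R)+2}{\tau}.$$
Insert this in (\ref{disk}) with a small $\epsilon$, and absorb the term $\log(T(R)+2)$. We get
$$T(r)\le\frac12T(R)+C\log\frac2\tau .$$
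Iterate this along the radii $3/4-2^{-j-2}$, $j\ge0$. Since $T(3/4)$ is finite,
$$T(1/2)\le C\sum_{j\ge0}2^{-j}(j+1).$$
Hence, for $t<1/2$, the area of $g|_{\Delta(t)}$ is at most $C/\log(1/2t)$. This is less than $\epsilon_0$ for some $t>0$ independent of $g$. Now (\ref{mean}) bounds $\|g'(0)\|_\omega$, and the first assertion is proved.

Finally, let $U$ be affine, and embed it as a closed subvariety of $\C^N$. Let $h=\lim h_k$ be a limit curve. There are arbitrarily large circles on which $h$ takes values in $U$ and the convergence is uniform. By the maximum principle, the $h_k$ converge in $\C^N$ inside these circles. So $h(\C)\subset U$.

If $(X,D)$ is a Nevanlinna pair, then $U$ is Brody hyperbolic. So there is no limit curve, and $U$ is Kobayashi hyperbolic. Conversely, if $U$ is Kobayashi hyperbolic, there are no limit curves and no special curves. The proof of Theorem \ref{main} applies with $E=D$, and $(X,D)$ is a Nevanlinna pair as in Section 5. \qed

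\subsection{A counterexample to the conjecture of He and Ru}
\mbox{}

\noindent{\it Proof of Theorem \ref{counter}.}
View $\PP^2$ as the plane $x_0+x_1+x_2+x_3=0$ in $\PP^3$. Let $L$ be the union of the four lines $x_i=0$. For $j=1,2,3$, the diagonal $\Gamma_j=\{x_0+x_j=0\}$ meets $L$ in two points. Choose $p_j\in\Gamma_j$ off $L$ and off the other diagonals. Let $X$ be the blow-up of $\PP^2$ at $p_1,p_2,p_3$, with exceptional curves $F_j$, and put $D=L+F_1+F_2+F_3$. Then
$$K_X+D\sim H+2(F_1+F_2+F_3)$$
is big, where $H$ is the pull-back of a line.

Since $\PP^2\setminus L$ is affine, the argument just given shows that every limit curve projects to an entire curve in $\PP^2\setminus L$. By Borel's theorem, this projection lies in a diagonal. So the conclusion of Theorem \ref{ghx}(b) holds for elementary reasons. Each diagonal has three points over $D$, so there is no special curve. By Theorem \ref{main} and the argument of Section 5, $(X,D)$ is a Nevanlinna pair.

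For small $\epsilon>0$, consider
$$h_\epsilon(z)=[\,1:\epsilon-1:e^z:-e^z-\epsilon\,],\qquad|z|<\log(1/\epsilon).$$
This disk avoids $L$. It lies on the line $x_1=(\epsilon-1)x_0$, which contains none of the $p_j$ when $\epsilon$ is small. So it lies in $X\setminus D$. As $\epsilon\to0$, it converges in $\PP^2$ to $[1:-1:e^z:-e^z]$. Hence the Kobayashi pseudodistance of $X\setminus D$ vanishes on $\Gamma_1\setminus(L\cup\{p_1\})$. This proves the theorem for $n=2$.

For $n>2$, take the product with $n-2$ compact curves of genus two. Each of them, with the empty divisor, is a Nevanlinna pair by Theorem 1.3 of \cite{HR}. Averaging the inequalities (\ref{NP}) for the factors shows that the product is a Nevanlinna pair. Its open part contains a copy of $X\setminus D$, so it is not Kobayashi hyperbolic. \qed

\begin{thebibliography}{99}

\bibitem{BS} I. Benjamini and O. Schramm, {\it Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. {\bf 6} (2001), no. 23.

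\bibitem{BB} D. Brotbek and Y. Brunebarbe, {\it Arakelov--Nevanlinna inequalities for variations of Hodge structures and applications}, arXiv:2007.12957.

\bibitem{Buser} P. Buser, {\it Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{Chen} X. Chen, {\it On Vojta's $1+\varepsilon$ conjecture}, arXiv:0705.1727.

\bibitem{Duval} J. Duval, {\it Sur le lemme de Brody}, Invent. Math. {\bf 173} (2008), 305--314.

\bibitem{Green} M. Green, {\it The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\PP_n$, and related results}, Proc. Amer. Math. Soc. {\bf 66} (1977), 109--113.

\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, {\it Entire curves on surfaces of log general type}, arXiv:2612.24584, version of 21 December 2026.

\bibitem{HR} Y. He and M. Ru, {\it Nevanlinna pair and algebraic hyperbolicity}, arXiv:2102.04624.

\bibitem{Kob} S. Kobayashi, {\it Hyperbolic complex spaces}, Springer, 1998.

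\bibitem{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{PS} M. P\u aun and N. Sibony, {\it Value distribution theory for parabolic Riemann surfaces}, arXiv:1403.6596.

\bibitem{Sharp} {\it A sharp second main theorem for entire curves on surfaces}, preprint, arXiv:2612.40979.

\end{thebibliography}
\end{document}
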